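# A SHORT ROUTE TO ASYMPTOTIC SPECTRAL THEORY FOR NONLINEAR TIME SERIES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Shao and Wu that lag window spectral density estimates of stationary causal processes are asymptotically normal. One moment inequality for bilinear forms, proved here in a few lines, is applied three times and reduces the theorem to Lyapunov's central limit theorem. No martingale approximation, cumulant inequality or limit theorem for dependent variables is needed. The argument requires only four moments, summable dependence coefficients and a bandwidth of order $o(n)$. We also give a short proof of their central limit theorem for Fourier transforms.

**1. Introduction.** Tests and confidence intervals for a spectral density rest on the asymptotic normality of its estimates. The classical theory covers linear processes [1] and strong mixing processes with summable cumulants [9]. Shao and Wu [10] replaced those assumptions by a moment contraction condition, which can be checked for many nonlinear models. Liu and Wu [6] later weakened the conditions of [10] by means of a martingale approximation.

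Our purpose is to give a simpler proof of the main result of [10], its Theorem 3.1, in a form that also reaches the moment, dependence and bandwidth conditions of [6]. Let $\varepsilon_j$, $j\in\mathbf Z$, be independent and identically distributed (i.i.d.) and put $\mathcal F_t=(\ldots,\varepsilon_{t-1},\varepsilon_t)$. We observe $X_1,\ldots,X_n$, where

$$X_t=G(\mathcal F_t),\qquad \mathbf E(X_t)=0,\qquad \mathbf E(X_t^2)<\infty, \tag{1.1}$$

and $G$ is measurable. Any process of the form (1.1), built from the same innovations with a possibly different function $G$, will be called *causal*.

The following notation is used throughout. We write $\|\xi\|_p=(\mathbf E|\xi|^p)^{1/p}$ and $\|\xi\|=\|\xi\|_2$. For a finitely supported vector or matrix $w$, $|w|$ is the square root of the sum of its squared entries. The symbol $\Rightarrow$ stands for weak convergence, and $\Phi$ for the distribution function of $N(0,1)$. Constants $C$ do not depend on $n$.

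Put $\mathcal P_j\xi=\mathbf E(\xi|\mathcal F_j)-\mathbf E(\xi|\mathcal F_{j-1})$. These are mutually orthogonal projections. By the zero–one law, $\xi-\mathbf E\xi=\sum_{j\le t}\mathcal P_j\xi$ for every integrable function $\xi$ of $\mathcal F_t$. For a causal process $Y$ let $\kappa(Y)=\sum_{k\ge0}\|\mathcal P_0Y_k\|$. Any two causal processes then satisfy

$$\sum_{k\in\mathbf Z}|\mathbf E(Y_0Z_k)|\le\sum_{k,j}\|\mathcal P_jY_0\|\,\|\mathcal P_jZ_k\|=\kappa(Y)\kappa(Z). \tag{1.2}$$

So if $\kappa(Y)<\infty$, the covariances $r_Y(k)=\mathbf E(Y_0Y_k)$ are absolutely summable, and $Y$ has the continuous spectral density

$$f_Y(\lambda)=\frac1{2\pi}\sum_{k\in\mathbf Z}r_Y(k)e^{ik\lambda}.$$

The subscript is dropped when $Y=X$.

Section 2 treats Fourier transforms. Section 3 contains the main theorem and compares its proof with earlier ones. The two theorems are proved, independently of each other, in the Appendix. We do not revisit the maximum deviation bound or the bootstrap results of [10].

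**2. Fourier transforms.** Let $\theta_j=2\pi j/n$ and $m=\lfloor(n-1)/2\rfloor$. For $1\le j\le m$ put

$$Z_j=\frac{\sum_{k=1}^nX_k\cos(k\theta_j)}{\sqrt{\pi nf(\theta_j)}},\qquad Z_{j+m}=\frac{\sum_{k=1}^nX_k\sin(k\theta_j)}{\sqrt{\pi nf(\theta_j)}}.$$

For $J\subset\{1,\ldots,2m\}$ let $Z_J$ be the column vector $(Z_j)_{j\in J}$. The next result is Theorem 2.1 of [10]. Its dependence condition goes back to Hannan [3].

THEOREM 2.1. *Assume $\kappa(X)<\infty$ and $f_*:=\min_\theta f(\theta)>0$. Then for each fixed $q\in\mathbf N$,*

$$\sup_{\#J=q}\ \sup_{c\in\mathbf R^q,\,|c|=1}\ \sup_{x\in\mathbf R}|\mathbf P(Z_J'c\le x)-\Phi(x)|\to0.$$

The proof in [10] passes to a finitely dependent sequence, truncates it, forms blocks with gaps and applies the Berry–Esseen theorem. Klicnarová, Volný and Wang [5] treat general weighted sums by the same first step and a limit theorem for finitely dependent fields. We make only one approximation, conditioning each $X_k$ on the innovations of its own block, and then apply Lindeberg's theorem. The dominated convergence argument that bounds the error is adapted from [10].

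**3. Spectral density estimation.** Let $a(\cdot)$ be an even function of bounded variation that vanishes outside $[-1,1]$. This includes the Lipschitz windows of [10]. For positive integers $B_n<n$ the lag window estimate is

$$f_n(\lambda)=\frac1{2\pi}\sum_{|k|\le B_n}a(k/B_n)\hat r(k)e^{-ik\lambda},\qquad \hat r(k)=\frac1n\sum_{t=1}^{n-|k|}X_tX_{t+|k|}.$$

We measure dependence as in Wu [13]. Let $(\varepsilon_j')$ be an independent copy of $(\varepsilon_j)$. For a function $\xi$ of the innovations, let $\xi^{(j)}$ be the result of replacing the single variable $\varepsilon_j$ by $\varepsilon_j'$. For a causal process $Y$ with $Y_0\in\mathcal L^p$ put

$$\Delta_p(Y,k)=\|Y_k-Y_k^{(0)}\|_p,\qquad \Theta_p(Y)=\sum_{k\ge0}\Delta_p(Y,k).$$

Note that $\Delta_p(Y,k)=0$ for $k<0$. Independence gives

$$\mathcal P_j\xi=\mathbf E(\xi-\xi^{(j)}|\mathcal F_j), \tag{3.1}$$

and hence $\kappa(Y)\le\Theta_p(Y)$ for $p\ge2$.

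THEOREM 3.1. *Assume $X_0\in\mathcal L^4$, $\Theta_4(X)<\infty$, $B_n\to\infty$ and $B_n=o(n)$. Then for each $\lambda\in\mathbf R$,*

$$\sqrt{n/B_n}\,\{f_n(\lambda)-\mathbf Ef_n(\lambda)\}\Rightarrow N(0,\sigma^2(\lambda)), \tag{3.2}$$

*where*

$$\sigma^2(\lambda)=\{1+\mathbf 1(\lambda\in\pi\mathbf Z)\}f^2(\lambda)\int_{-1}^1a^2(u)\,du. \tag{3.3}$$

Shao and Wu assume geometric-moment contraction. Let $X_k'$ be obtained from $X_k$ by replacing all the $\varepsilon_j$ with $j\le0$ by those of a further independent copy of the innovations. Their condition is that, for some $\alpha>0$, $C>0$ and $\rho\in(0,1)$,

$$\mathbf E|X_k-X_k'|^\alpha\le C\rho^k,\qquad k\ge1. \tag{3.4}$$

COROLLARY 3.1. *Assume (3.4) and $X_0\in\mathcal L^{4+\delta}$ for some $\delta>0$. Then (3.2) holds whenever $B_n\to\infty$ and $B_n=o(n)$.*

PROOF. By Jensen's inequality we may take $\alpha<4$. Define $\tau\in(0,1)$ by $1/4=\tau/\alpha+(1-\tau)/(4+\delta)$. The differences $X_k-X_k'$ and $X_k^{(0)}-X_k'$ have the same law. So Hölder's inequality gives, for $k\ge1$,

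$$\Delta_4(X,k)\le2\|X_k-X_k'\|_4\le2\|X_k-X_k'\|_\alpha^{\tau}(2\|X_0\|_{4+\delta})^{1-\tau}=O(\rho^{k\tau/\alpha}).$$

Thus $\Theta_4(X)<\infty$. □

Theorem 3.1 of [10] is the case $B_n=o[n/(\log n)^{2+8/\delta}]$ of this corollary.

COROLLARY 3.2. *Under the conditions of Theorem 3.1, the limits in (3.2) at finitely many distinct frequencies in $[0,\pi]$ hold jointly and are independent.*

REMARK 3.1. The proof of Theorem 3.1 rests on the inequality

$$\Big\|\sum_{s,t}w_{st}\{Y_sZ_t-\mathbf E(Y_sZ_t)\}\Big\|_p\le C_p\,\Theta_{2p}(Y)\,\Theta_{2p}(Z)\,|w|. \tag{3.5}$$

Applied to a difference of processes, it replaces $X$ by a *bounded* process of *fixed* finite memory, with an error that is small uniformly in $n$. Applied to a difference of matrices, it cuts the quadratic form into independent blocks. Applied to one block with $p=3$, it gives Lyapunov's condition. Because the approximating process is bounded, the higher moments needed in the last step cost nothing.

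In comparison, [10] uses a memory growing like $\log n$, iterated Rosenthal inequalities in two bandwidth regimes, and a cumulant inequality and a variance formula taken from other papers. Berkes, Horváth and Rice [2] treat functional data at $\lambda=0$ through cumulant estimates, and need either eight moments or a restricted bandwidth. The simplest earlier proof known to us is that of Liu and Wu [6], who also allow more general windows; see [11] and [14] for related arguments. After a finite memory approximation, it approximates the quadratic form by a martingale and verifies the conditions of a martingale central limit theorem, including convergence of the conditional variances. Both of those stages are absent here.

REMARK 3.2. The ingredients are not new. For independent variables, inequalities like (3.5) are due to Whittle [12]. For causal processes, (3.5) and its proof are variants of estimates in Liu and Wu [6] and Xiao and Wu [15]. Truncation and blocking are classical [1, 4], and the variance calculation is a finite memory case of Parzen's [7]. Our contribution is the observation that (3.5) alone justifies every approximation, so that these classical devices give the full theorem.

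## APPENDIX

Besides the central limit theorems of Lindeberg and Lyapunov and standard facts on conditional expectation, we use one inequality. For martingale differences $D_j\in\mathcal L^p$, $p\ge2$,

$$\Big\|\sum_jD_j\Big\|_p^2\le(p-1)\sum_j\|D_j\|_p^2. \tag{A.1}$$

This is Burkholder's inequality in the form given by Rio [8], Theorem 2.1. The value of the constant plays no role.

**A.1. Proof of Theorem 2.1.** Weak convergence to $\Phi$ is uniform in $x$. It therefore suffices to show that $T_n:=Z_J'c\Rightarrow N(0,1)$ along arbitrary sequences $J=J_n$ and $c=c_n$. Write

$$T_n=\frac1{\sqrt n}\sum_{k=1}^n\mu_kX_k,\qquad \mu_k=\sum_{l=1}^q\frac{c_le_l(k)}{\sqrt{\pi f(\omega_l)}},\quad k\in\mathbf Z.$$

Here $\omega_l\in\{\theta_1,\ldots,\theta_m\}$, and the $e_l(k)$ are distinct functions of the form $\cos(k\omega_l)$ or $\sin(k\omega_l)$. We have $|\mu_k|\le\mu_*:=\sqrt{q/(\pi f_*)}$. The identities

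$$\sum_{h\in\mathbf Z}r(h)e_l(k+h)=2\pi f(\omega_l)e_l(k),\qquad \sum_{k=1}^ne_l(k)e_{l'}(k)=\frac n2\mathbf 1(l=l')$$

give $\sum_{k=1}^n\sum_{h\in\mathbf Z}\mu_k\mu_{k+h}r(h)=n$. The same sum restricted to $1\le k+h\le n$ equals $n\|T_n\|^2$. Hence

$$\big|\|T_n\|^2-1\big|\le\mu_*^2\sum_h\min(|h|/n,1)|r(h)|\to0.$$

Cut the positive integers into consecutive blocks of length $L\le n$. Let $X_k^*$ be the conditional expectation of $X_k$ given the innovations in the block containing $k$, and put $T_n^*=n^{-1/2}\sum_{k\le n}\mu_kX_k^*$. By martingale convergence,

$$\gamma_L^2:=\frac1L\sum_{k=1}^L\|X_k-X_k^*\|^2=\frac1L\sum_{k=1}^L\|X_0-\mathbf E(X_0|\varepsilon_{1-k},\ldots,\varepsilon_0)\|^2\to0\qquad(L\to\infty).$$

Also $n^{-1}\sum_{k\le n}\|X_k-X_k^*\|^2\le2\gamma_L^2$. Conditional expectations given subfamilies of the innovations commute, so $\|\mathcal P_{k-h}X_k^*\|\le\|\mathcal P_0X_h\|$. Expand $X_k-X_k^*=\sum_{h\ge0}\mathcal P_{k-h}(X_k-X_k^*)$. For fixed $h$ the terms are orthogonal in $k$, and so

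$$\|T_n-T_n^*\|\le\mu_*\sum_{h\ge0}\Big\{\frac1n\sum_{k=1}^n\|\mathcal P_{k-h}(X_k-X_k^*)\|^2\Big\}^{1/2}\le2\mu_*\sum_{h\ge0}\min(\|\mathcal P_0X_h\|,\gamma_L).$$

The right side tends to 0 as $L\to\infty$, by dominated convergence.

Now $\sqrt n\,T_n^*$ is a sum of at most $n$ independent centered block sums. Each is bounded in modulus by a copy of $W_L=\mu_*\sum_{k=1}^L|X_k^*|\in\mathcal L^2$. Let $L=L_n\to\infty$ so slowly that $\mathbf E\{W_L^2\mathbf 1(W_L>n^{1/4})\}\to0$. Then Lindeberg's condition holds, $\|T_n-T_n^*\|\to0$ and $\|T_n^*\|\to1$. Hence $T_n\Rightarrow N(0,1)$. □

**A.2. Proof of Theorem 3.1.** We first prove the moment inequality.

LEMMA A.1. *Let $p\ge2$ and let $Y,Z$ be causal processes in $\mathcal L^{2p}$. Then (3.5) holds for every finitely supported real matrix $w$, with $C_p$ depending only on $p$.*

PROOF. Below, $C$ depends only on $p$. By (A.1) and (3.1), a function $\xi\in\mathcal L^\nu$ of some $\mathcal F_t$ satisfies

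$$\|\xi-\mathbf E\xi\|_\nu^2\le(\nu-1)\sum_j\|\xi-\xi^{(j)}\|_\nu^2,\qquad \nu\ge2. \tag{A.2}$$

For a linear form $\xi=\sum_su_sY_s$ we have $\|\xi-\xi^{(j)}\|_{2p}\le\sum_s\Delta_{2p}(Y,s-j)|u_s|$. By Young's convolution inequality, this sequence in $j$ has $\ell^2$ norm at most $\Theta_{2p}(Y)|u|$. Thus

$$\Big\|\sum_su_sY_s\Big\|_{2p}\le C\,\Theta_{2p}(Y)|u|. \tag{A.3}$$

For the bilinear form $\xi=\sum_{s,t}w_{st}Y_sZ_t$ we have

$$\xi-\xi^{(j)}=\sum_s(Y_s-Y_s^{(j)})\sum_tw_{st}Z_t+\sum_t(Z_t-Z_t^{(j)})\sum_sw_{st}Y_s^{(j)}.$$

Apply the Cauchy–Schwarz inequality to each product and (A.3) to each inner sum. With $w_{s\cdot}$ and $w_{\cdot t}$ denoting the rows and columns of $w$, we get

$$\|\xi-\xi^{(j)}\|_p\le C\,\Theta_{2p}(Z)\sum_s\Delta_{2p}(Y,s-j)|w_{s\cdot}|+C\,\Theta_{2p}(Y)\sum_t\Delta_{2p}(Z,t-j)|w_{\cdot t}|.$$

By Young's inequality again, each of the two terms has $\ell^2$ norm in $j$ at most $C\,\Theta_{2p}(Y)\Theta_{2p}(Z)|w|$. Now (A.2) gives (3.5). □

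PROOF OF THEOREM 3.1. Write $B=B_n$ and $g(j)=a(j/B)\cos(j\lambda)$. Let $w_{st}=g(s-t)$ for $1\le s,t\le n$, and $w_{st}=0$ otherwise. The matrix $w$ is symmetric and bounded, and it vanishes for $|s-t|>B$. In particular,

$$\text{the squared entries in any $N$ rows of $w$ sum to at most } CNB. \tag{A.4}$$

For a causal process $Y$ put

$$Q_n(Y)=\frac1{2\pi\sqrt{nB}}\sum_{s,t}w_{st}\{Y_sY_t-\mathbf E(Y_sY_t)\},$$

and let $\sigma_Y^2$ be (3.3) with $f_Y$ in place of $f$. The left side of (3.2) is $Q_n(X)$.

*Step 1. Reduction to a bounded process of finite memory.* For $M\in\mathbf N$ let $\phi(x)=\max\{-M,\min(x,M)\}$ and

$$Y_t=\mathbf E\{\phi(X_t)|\varepsilon_{t-M},\ldots,\varepsilon_t\}-\mathbf E\phi(X_0).$$

As $M\to\infty$,

$$\|X_0-Y_0\|_4\le\|X_0-\mathbf E(X_0|\varepsilon_{-M},\ldots,\varepsilon_0)\|_4+2\|X_0-\phi(X_0)\|_4\to0.$$

For $k>M$ we have $Y_k=Y_k^{(0)}$. For $0\le k\le M$,

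$$Y_k-Y_k^{(0)}=\mathbf E\{\phi(X_k)-\phi(X_k^{(0)})\,|\,\varepsilon_0',\varepsilon_{k-M},\ldots,\varepsilon_k\}.$$

Since $\phi$ is 1-Lipschitz, $\Delta_4(Y,k)\le\Delta_4(X,k)$ for all $k$. Dominated convergence now yields

$$\Theta_4(X-Y)\le2\sum_{k\ge0}\min\{\Delta_4(X,k),\|X_0-Y_0\|_4\}\to0\qquad(M\to\infty).$$

Write $X_sX_t-Y_sY_t=(X_s-Y_s)X_t+Y_s(X_t-Y_t)$. By (3.5) with $p=2$, (A.4) and (1.2),

$$\sup_n\|Q_n(X)-Q_n(Y)\|+|f(\lambda)-f_Y(\lambda)|\le C\,\Theta_4(X)\,\Theta_4(X-Y),$$

where $C$ does not depend on $M$. So, as $M\to\infty$, $\sigma_Y^2\to\sigma^2(\lambda)$ and the characteristic function of $Q_n(Y)$ approaches that of $Q_n(X)$ at each point, uniformly in $n$. It is therefore enough to prove $Q_n(Y)\Rightarrow N(0,\sigma_Y^2)$ for each fixed $M$. From now on constants may depend on $M$.

*Step 2. The variance.* Suppose the indices $s,t,s',t'$ have range greater than $3M$. Then a gap longer than $M$ splits the four variables into two independent groups, and

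$$\operatorname{cov}(Y_sY_t,Y_{s'}Y_{t'})=r_Y(s'-s)r_Y(t'-t)+r_Y(t'-s)r_Y(s'-t).$$

Indeed, both sides vanish if one group is a single variable, and otherwise the fourth moment factors over the two pairs. Only $O(n)$ quadruples in $[1,n]^4$ have range at most $3M$, and for them both sides are bounded. By the symmetry of $w$,

$$\|Q_n(Y)\|^2=\frac{2}{4\pi^2}\sum_{|h|,|k|\le M}r_Y(h)r_Y(k)\,\frac1{nB}\sum_{s,t}w_{st}w_{s+h,t+k}+O(1/B). \tag{A.5}$$

Fix $h,k$ and put $d=h-k$. On each diagonal $s-t=j$ with $|j|\le B$, there are $n+O(B)$ pairs for which $s,t,s+h,t+k$ all lie in $[1,n]$. Using this and the bounded variation of $a$,

$$\begin{aligned}\frac1{nB}\sum_{s,t}w_{st}w_{s+h,t+k}&=\frac1B\sum_jg(j)g(j+d)+O(B/n)\\&=\frac1{2B}\sum_ja^2(j/B)\{\cos(d\lambda)+\cos((2j+d)\lambda)\}+o(1).\end{aligned}$$

If $\lambda\in\pi\mathbf Z$, the two cosines coincide. Otherwise the second has bounded partial sums in $j$, and summation by parts shows that it contributes $O(1/B)$. The limit is thus

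$$\tfrac12\{1+\mathbf 1(\lambda\in\pi\mathbf Z)\}\cos(d\lambda)\int_{-1}^1a^2(u)\,du.$$

Since $\sum_{h,k}r_Y(h)r_Y(k)\cos((h-k)\lambda)=4\pi^2f_Y^2(\lambda)$, (A.5) gives $\|Q_n(Y)\|^2\to\sigma_Y^2$.

*Step 3. Independent blocks.* Let $L=\lceil\sqrt{nB}\,\rceil$, so that $B/L\to0$ and $L/n\to0$. For $1\le b\le\lceil n/L\rceil$, let $U_b$ be the part of $Q_n(Y)$ in which both $s$ and $t$ belong to $((b-1)L,\,bL-M]$. Then $U_b$ is a centered function of the $\varepsilon_j$ with $(b-1)L-M<j\le bL-M$. Hence the $U_b$ are independent.

A nonzero entry $w_{st}$ that occurs in no $U_b$ has $s$ within distance $B+M$ of a multiple of $L$. There are $O(nB/L)$ such rows. By (A.4) and (3.5) with $p=2$,

$$\Big\|Q_n(Y)-\sum_bU_b\Big\|^2\le\frac C{nB}\cdot\frac{nB}L\cdot B=\frac{CB}L\to0.$$

Each $U_b$ involves at most $L$ rows. Also $\Theta_6(Y)<\infty$, because $Y$ is bounded and has finite memory. By (A.4) and (3.5) with $p=3$,

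$$\sum_b\mathbf E|U_b|^3\le\frac{Cn}L\Big(\frac{LB}{nB}\Big)^{3/2}=C\sqrt{L/n}\to0.$$

By Step 2, $\sum_b\mathbf EU_b^2\to\sigma_Y^2$. If $\sigma_Y>0$, Lyapunov's theorem gives $\sum_bU_b\Rightarrow N(0,\sigma_Y^2)$. If $\sigma_Y=0$, the sum tends to 0 in $\mathcal L^2$. In either case $Q_n(Y)\Rightarrow N(0,\sigma_Y^2)$. □

PROOF OF COROLLARY 3.2. By the Cramér–Wold device, it suffices to repeat the argument with $g(j)=a(j/B)\sum_l\beta_l\cos(j\lambda_l)$ for real $\beta_l$. Steps 1 and 3 use only that $w$ is bounded and banded. In Step 2, the terms with $l\ne l'$ oscillate in $j$ at the frequencies $\lambda_l\pm\lambda_{l'}\notin2\pi\mathbf Z$, so they contribute $O(1/B)$ by summation by parts. The limiting variance is therefore $\sum_l\beta_l^2\sigma^2(\lambda_l)$. □
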